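\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bc}{\mathfrak{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of centrality]{A short proof of the centrality of the congruence kernel for elementary Chevalley groups of rank $>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma = E(R)$ be the elementary subgroup of a universal Chevalley group of irreducible type and rank $>1$ over a commutative ring $R$, where $2 \in R^{\times}$ for the types $C_n$ and $G_2$. For noetherian $R$, A.S.~Rapinchuk and I.A.~Rapinchuk proved that the congruence kernel of $\Gamma$ is central in the profinite completion. We give a short proof that works in one finite quotient of $\Gamma$ at a time and uses only the basic properties of root subgroups. It requires no results on $K_2$, no localization, and no noetherian hypothesis.
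\end{abstract}


\maketitle

\section{Introduction}\label{S:I}

Let $\Phi$ be a reduced irreducible root system of rank $>1$, let $G$ be the universal Chevalley--Demazure group scheme of type $\Phi$, and let $e_{\alpha} \colon \mathbb{G}_a \to G$ $(\alpha \in \Phi)$ be its root subgroups. For a commutative ring $R$, the groups $e_{\alpha}(R)$ generate the elementary subgroup $\Gamma = E(R)$ of $G(R)$. In this note we show that the centrality of the congruence kernel of $\Gamma$ comes down to the commutator relations and two row operations on a $2 \times 2$ matrix over a finite ring.

We first recall the definitions. For an ideal $\ba \subset R$, write $\Gamma(\ba)$ for the kernel of the reduction map $\Gamma \to G(R/\ba)$. The profinite and congruence completions of $\Gamma$ are
$$
\widehat{\Gamma} = \varprojlim \Gamma/N \qquad \text{and} \qquad \overline{\Gamma} = \varprojlim \Gamma/\Gamma(\ba),
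$$
where $N$ ranges over the normal subgroups of finite index in $\Gamma$, and $\ba$ over the ideals of finite index in $R$. Each such $\Gamma(\ba)$ has finite index, so there is a natural map $\widehat{\Gamma} \to \overline{\Gamma}$. Its kernel $C(\Gamma)$ is the {\it congruence kernel}.

\vskip2mm

\noindent {\bf Main Theorem.} {\it Let $R$ be a commutative ring, and assume that $2 \in R^{\times}$ if $\Phi$ has type $C_n$ $(n \geq 2)$ or $G_2$. Then $C(\Gamma)$ lies in the center of $\widehat{\Gamma}$.}

\vskip2mm

For rings of algebraic integers this goes back to Bass, Milnor and Serre \cite{BMS} and Matsumoto \cite{Ma}, and for $SL_n(\mathbb{Z}[x_1, \dots, x_k])$ to Kassabov and Nikolov \cite{KN}. For noetherian $R$ it is the main theorem of A.S.~Rapinchuk and I.A.~Rapinchuk \cite{RR}. They split the profinite completion $\widehat{R}$ into local factors and lift the corresponding local groups to commuting subgroups of $\widehat{\Gamma}$. They then apply Stein's theorem \cite{St2} that $K_2$ of a local ring is central, and finish with a density argument based on bounded generation of $G(\widehat{R})$. Stavrova \cite{Sta} extended this method to isotropic reductive groups.

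Our proof keeps only one step of \cite{RR}, namely that a normal subgroup of finite index contains all the $e_{\alpha}(\ba)$ for some ideal $\ba$ of finite index. We reprove this in \S\ref{S:Ideal}. Everything else, Stein's theorem included, is replaced by the argument of \S\ref{S:Str}, which is the same for all root systems. The statement reached there (Proposition \ref{P:Cent}) is not new: it is a special case of the standard commutator formula of Taddei and Vaserstein \cite{Tad}, \cite{Va}. Quoting that formula, or Stein's theorem, would only move the difficulty to a localization argument or to computations with symbols in the Steinberg group. We need neither.

The closest antecedent of \S\ref{S:Str} is the proof of the Gauss decomposition by Smolensky, Sury and Vavilov \cite{SSV}, which combines Tavgen's rank reduction (\cite{Tav}, see also \cite[\S 2]{RR}) with a computation in $SL_2$ going back to Bass \cite{Ba}. Decompositions of this kind have been used to study Steinberg groups by Stein \cite{St2} and by Voronetsky \cite[\S 6.2]{Vo}. We also use the observation behind the centrality of the stable $K_2$ (cf. \cite[\S 5]{Mi}): if an element of the kernel of a homomorphism normalizes a subgroup on which the homomorphism is injective, then it centralizes that subgroup. What we add is the choice of the last factor $P$ of the decomposition. It is defined by a normalizing condition rather than by generators, so that no torus has to be lifted and no symbols appear.

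\vskip2mm

\noindent {\bf Conventions and notations.} Rings are commutative with $1$, and $[g,h] = ghg^{-1}h^{-1}$. The type $B_2$ is counted as $C_2$. We fix a system of simple roots $\Pi$, with positive and negative roots $\Phi^{\pm}$, and let $T$ and $U^{\pm}$ be the associated maximal torus and unipotent subgroups of $G$. We use the following standard facts, valid over any ring $S$ (see \cite{Bo}, \cite{St1}, \cite{VP}).

\begin{itemize}
\item[(F1)] For $\beta \neq \pm\alpha$, we have $[e_{\alpha}(s), e_{\beta}(t)] = \prod e_{i\alpha + j\beta}(N_{\alpha,\beta}^{i,j} s^i t^j)$. The product runs over the roots $i\alpha + j\beta$ with $i, j > 0$ in a fixed order, and the integers $N_{\alpha,\beta}^{i,j}$ do not depend on $s$ and $t$. The values we need are recalled in \S\ref{S:Ideal}.

\item[(F2)] If $\alpha$ and $\beta$ have the same length, there is $w \in E(S)$ such that $w e_{\alpha}(t) w^{-1} = e_{\beta}(\pm t)$ for all $t$. The groups $e_{\pm\alpha}(S)$ with $\alpha \in \Pi$ generate $E(S)$.

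\item[(F3)] Each element of $U^{\pm}(S)$ is uniquely a product $\prod_{\alpha \in \Phi^{\pm}} e_{\alpha}(t_{\alpha})$, taken in any fixed order. The group $T(S)$ normalizes each $e_{\alpha}(S)$, and $B(S) := T(S)U^+(S)$ meets $U^-(S)$ trivially.

\item[(F4)] For $\alpha \in \Pi$, there is a homomorphism $SL_2(S) \to G(S)$ that maps the upper and lower unitriangular groups onto $e_{\alpha}(S)$ and $e_{-\alpha}(S)$, and the diagonal group into $T(S)$.
\end{itemize}

\section{Structure of $\Gamma/N$}\label{S:Str}

In this section $R$ is any ring, $\ba \subset R$ is an ideal of finite index, and $N$ is a normal subgroup of $\Gamma$ such that
\begin{equation}\label{E:N}
e_{\alpha}(\ba) \subset N \subset \Gamma(\ba) \quad \text{for all } \alpha \in \Phi.
\end{equation}
Put $A = R/\ba$ and $H = \Gamma/N$, and let $\rho \colon H \to G(A)$ be the reduction map. Our aim is to show that $K := \ker \rho = \Gamma(\ba)/N$ is central in $H$.

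Let $X_{\alpha}$ and $X^{\pm}$ be the images of $e_{\alpha}(R)$ and $U^{\pm}(R)$ in $H$. If an element $\prod e_{\alpha}(t_{\alpha})$ of $U^{\pm}(R)$ is trivial modulo $\ba$, then all the $t_{\alpha}$ lie in $\ba$ by (F3), so the element lies in $N$. Hence
\begin{equation}\label{E:Inj}
\rho \text{ is injective on } X^+ \text{ and on } X^-.
\end{equation}
Now define two subgroups of $H$:
$$
V = \langle X_{\beta} \mid \beta \in \Phi^+ \setminus \Pi \rangle, \qquad P = \{ h \in H \mid \rho(h) \in B(A) \text{ and } hVh^{-1} = V \}.
$$
By (F1) and (F3), $X^+$ normalizes $V$, and $B(A)$ normalizes $\rho(V)$. In particular, $X^+ \subset P$.

For a simple root $\alpha$, put
$$
L_{\alpha} = \langle X_{\alpha}, X_{-\alpha} \rangle, \qquad Y_{\alpha}^{\pm} = \langle X_{\pm\beta} \mid \beta \in \Phi^+ \setminus \{\alpha\} \rangle.
$$
If $\beta \in \Phi^+ \setminus \{\alpha\}$, then any root $i\alpha + j\beta$ with $i \in \mathbb{Z}$ and $j > 0$ has a positive coefficient at some simple root other than $\alpha$, and so lies in $\Phi^+ \setminus \{\alpha\}$. It follows from (F1) that $L_{\alpha}$ normalizes both $Y_{\alpha}^+$ and $Y_{\alpha}^-$, and that $X^{\pm} = Y_{\alpha}^{\pm} X_{\pm\alpha}$.

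\begin{lemma}\label{L:1}
For every $\alpha \in \Pi$, we have $L_{\alpha} \subset X_{\alpha} X_{-\alpha} P$.
\end{lemma}

\begin{proof}
Let $g = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in SL_2(A)$. Since $A$ is finite, the Chinese Remainder Theorem gives $s \in A$ that is $1$ modulo the maximal ideals containing $a$, and $0$ modulo the others. No maximal ideal contains both $a$ and $c$, so $a + sc$ is a unit. With $t = -c(a+sc)^{-1}$, the matrix
$$
\begin{pmatrix} 1 & 0 \\ t & 1 \end{pmatrix} \begin{pmatrix} 1 & s \\ 0 & 1 \end{pmatrix} g
$$
is upper triangular.

For $h \in L_{\alpha}$, the element $\rho(h)$ is the image of such a matrix $g$ under the map in (F4). So we can write $h = xyp$ with $x \in X_{\alpha}$, $y \in X_{-\alpha}$, $p \in L_{\alpha}$ and $\rho(p) \in B(A)$. Since $V \subset Y_{\alpha}^+$ and $p$ normalizes $Y_{\alpha}^+$, both $V$ and $pVp^{-1}$ lie in $X^+$. They have the same image under $\rho$, because $\rho(p) \in B(A)$. By (\ref{E:Inj}) they are equal, so $p \in P$.
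\end{proof}

\begin{lemma}\label{L:2}
We have $H = X^+ X^- P$.
\end{lemma}

\begin{proof}
Let $\alpha \in \Pi$. Lemma \ref{L:1} gives $X_{\alpha} X_{-\alpha} P = L_{\alpha} P$. As $L_{\alpha}$ normalizes $Y_{\alpha}^{\pm}$, we get
$$
X^+ X^- P = Y_{\alpha}^+ Y_{\alpha}^- X_{\alpha} X_{-\alpha} P = Y_{\alpha}^+ Y_{\alpha}^- L_{\alpha} P = L_{\alpha} Y_{\alpha}^+ Y_{\alpha}^- P.
$$
Thus the nonempty set $X^+ X^- P$ is stable under left multiplication by every $L_{\alpha}$, and these groups generate $H$ by (F2).
\end{proof}

\begin{prop}\label{P:Cent}
The group $K = \Gamma(\ba)/N$ is central in $H = \Gamma/N$.
\end{prop}

\begin{proof}
Write $k \in K$ as $k = xyp$ with $x \in X^+$, $y \in X^-$ and $p \in P$. Then
$$
\rho(y) = \rho(x)^{-1} \rho(p)^{-1} \in U^-(A) \cap B(A) = \{1\},
$$
so $y = 1$ by (\ref{E:Inj}), and $k = xp \in P$. Hence $K$ normalizes $V$. Using (\ref{E:Inj}) again, we obtain
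$$
[K, V] \subset K \cap V = \{1\}.
$$
The centralizer of $K$ is therefore a normal subgroup of $H$ containing $V$.

Every root is conjugate under the Weyl group to a dominant root. A dominant root is positive, and it is not simple, since in rank $>1$ each simple root has negative inner product with a neighbor in the Dynkin diagram. So by (F2), every $X_{\beta}$ is conjugate to a subgroup of $V$, and the centralizer of $K$ is all of $H$.
\end{proof}

\section{Root elements in normal subgroups of finite index}\label{S:Ideal}

The next statement is \cite[Proposition 3.1]{RR}; see also \cite{Va}. The proof is a shortened form of the commutator calculation in \cite{RR}.

\begin{prop}\label{P:Ideal}
Let $R$ be as in the Main Theorem, and let $N$ be a normal subgroup of finite index in $\Gamma$. Then there is an ideal $\ba \subset R$ of finite index with $e_{\gamma}(\ba) \subset N$ for all $\gamma \in \Phi$.
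\end{prop}

\begin{proof}
The set $\{ t \in R \mid e_{\gamma}(t) \in N \}$ is an additive subgroup of finite index in $R$, and by (F2) it depends only on the length of $\gamma$. Call it $\ba$ for long roots and $\bb$ for short roots. (If there is only one length, all roots count as long and $\bb = \ba$.) We show that $\ba$ is an ideal and that $\ba \subset \bb$, using that a commutator lies in $N$ whenever one of its entries does.

If $\Phi$ is not of type $C_n$, it has long roots $\gamma, \delta$ at an angle of $120^{\circ}$, and the relation $[e_{\gamma}(s), e_{\delta}(t)] = e_{\gamma+\delta}(\pm st)$ shows that $\ba$ is an ideal. This settles the case of one root length. In the other cases, let $\alpha$ and $\beta$ be adjacent simple roots with $\alpha$ long and $\beta$ short.

\vskip1mm

{\it Types $B_n$, $C_n$, $F_4$.} Here $\alpha + \beta$ is short, $\alpha + 2\beta$ is long, and
\begin{align}
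[e_{\alpha}(s), e_{\beta}(t)] &= e_{\alpha+\beta}(\pm st)\, e_{\alpha+2\beta}(\pm st^2), \label{E:B1} \\
[e_{\alpha+\beta}(s), e_{\beta}(t)] &= e_{\alpha+2\beta}(\pm 2st). \label{E:B2}
\end{align}
Taking $s \in \ba$ and $t = 1$ in (\ref{E:B1}) gives $\ba \subset \bb$. In type $C_n$, taking $s \in \ba \subset \bb$ and $t = r/2$ in (\ref{E:B2}) gives $sr \in \ba$ for all $r \in R$, so $\ba$ is an ideal in this case too.

\vskip1mm

{\it Type $G_2$.} Here
$$
[e_{\alpha}(s), e_{\beta}(t)] = c(s,t)\, e_{\alpha+3\beta}(\pm st^3)\, e_{2\alpha+3\beta}(m s^2 t^3),
$$
where $m \in \mathbb{Z}$ and $c(s,t) = e_{\alpha+\beta}(\pm st)\, e_{\alpha+2\beta}(\pm st^2)$, with signs independent of $s$ and $t$. The roots $\alpha + 3\beta$ and $2\alpha + 3\beta$ are long and $\ba$ is an ideal, so $c(s,t) \in N$ for all $s \in \ba$ and $t \in R$. For such $s$ and $t$, it follows that
\begin{equation}\label{E:G}
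e_{\alpha+2\beta}(\pm s(t^2 - t)) = c(st,1)^{-1} c(s,t) \in N.
\end{equation}
The root $\alpha + 2\beta$ is short, so $t = -1$ gives $\ba = 2\ba \subset \bb$.
\end{proof}

\section{Proof of the main theorem}

Let $N_0$ be a normal subgroup of finite index in $\Gamma$, and let $\ba$ be an ideal provided for it by Proposition \ref{P:Ideal}. Then $N = N_0 \cap \Gamma(\ba)$ is a normal subgroup of finite index satisfying (\ref{E:N}). The composite map
$$
\widehat{\Gamma} \to \Gamma/N \to \Gamma/\Gamma(\ba)
$$
factors through $\overline{\Gamma}$. So the image of $C(\Gamma)$ in $\Gamma/N$ lies in $\Gamma(\ba)/N$, which is central by Proposition~\ref{P:Cent}. Hence $[\widehat{\Gamma}, C(\Gamma)]$ has trivial image in $\Gamma/N_0$. As $N_0$ was arbitrary, $[\widehat{\Gamma}, C(\Gamma)] = \{1\}$. \hfill $\Box$

\vskip2mm

We close with a complement. The assumption $2 \in R^{\times}$ entered only through Proposition \ref{P:Ideal}, and over the rings considered in \cite{RR} one more commutator removes it.

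\begin{prop}\label{P:Noeth}
If $R$ is noetherian, then the conclusions of Proposition {\rm \ref{P:Ideal}} and of the Main Theorem hold whether or not $2 \in R^{\times}$.
\end{prop}

\begin{proof}
It suffices to prove Proposition \ref{P:Ideal} for the types $C_n$ and $G_2$, and we keep the notations of its proof. Let $\bc$ be the ideal generated by the elements $s^2(t^2 - t)$ with $s \in \ba$ and $t \in R$. A prime ideal $\mathfrak{p} \supset \bc$ contains either $\ba$ or all the $t^2 - t$, so $R/\mathfrak{p}$ is finite. Since $R$ is noetherian, $R/\bc$ has a finite filtration with quotients of this form, and so $\bc$ has finite index. It remains to show that $\bc \subset \ba \cap \bb$.

In type $G_2$ this follows from (\ref{E:G}) and the fact that $\ba$ is an ideal, neither of which used $2 \in R^{\times}$. In type $C_n$ we still have $\ba \subset \bb$. Put
$$
d(x,y) = [e_{-\alpha}(x), e_{\alpha+\beta}(y)] = e_{\beta}(\pm xy)\, e_{\alpha+2\beta}(\pm xy^2),
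$$
and let $s \in \ba$ and $r, t \in R$. Since $s \in \bb$, both $d(rt, s)$ and $[e_{\alpha}(t), e_{\beta}(s)]$ lie in $N$. By (\ref{E:B1}), the latter fact makes $e_{\alpha+\beta}(st)$ congruent modulo $N$ to an element of $e_{\alpha+2\beta}(R)$. This group commutes with $e_{-\alpha}(r)$, so $d(r, st) \in N$. Therefore
$$
e_{\alpha+2\beta}(\pm rs^2(t^2 - t)) = d(rt, s)^{-1} d(r, st) \in N,
$$
which gives $\bc \subset \ba \subset \bb$.
\end{proof}

\end{document}
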